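\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\deq}{\coloneqq}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
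\DeclareMathOperator{\im}{Im}

\title[Shadows of closed hypersurfaces]{Shadows and convexity
of closed hypersurfaces in higher dimension and higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A shadow of an oriented hypersurface is the preimage of an open
hemisphere under the Gauss map.
We show by sheaf theory that a closed hypersurface immersed in
$\R^{n+1}$ is convex if the reduced homology of every shadow
vanishes up to degree $\lfloor n/2\rfloor$.
This extends Ghomi's solution of Wente's shadow problem from
surfaces to all dimensions.
The degree is optimal for every odd $n$, and optimal up to one
for even $n\geq4$.
We also construct embedded surfaces of every genus in $\R^3$
whose shadows are all connected.
Hence the sphere is the only closed orientable surface for which
connected shadows force convexity.
\end{abstract}

\maketitle

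\section{Introduction}

\subsection{Background}

Let $M$ be a closed connected oriented manifold of dimension
$n\geq2$, and let $f\colon M\to\R^{n+1}$ be a smooth immersion
with Gauss map $\nu\colon M\to\Sp^n$.
The \emph{shadow} in the direction $u\in\Sp^n$ is the open set
\begin{align}\label{eq-shadow}
S_u\deq\{x\in M\mid\ip{\nu(x),u}>0\}.
\end{align}
We call $f$ \emph{convex} if it is an embedding onto the boundary
of a convex body.
In that case every shadow is an open disk.

The \emph{shadow problem} asks to what extent the topology of the
shadows forces convexity.
It goes back to Wente, who asked, in connection with stable
surfaces of constant mean curvature, whether a closed surface in
$\R^3$ with connected shadows must be convex
(see \cite{Gho02}).
Ghomi \cite{Gho02} proved the following results for $n=2$.
\begin{enumerate}
\item If every component of every shadow is simply connected,
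then $f$ is convex.
\item If $M$ is a sphere and every shadow is connected, then $f$
is convex.
\item There is an embedded torus whose shadows are all connected.
\end{enumerate}
The torus in (3) is a tube around a \emph{skew loop}, i.e., a
closed curve no two of whose tangent lines are parallel.
Such curves were first found by Segre \cite{Seg68}, and they were
studied further, together with higher-dimensional analogs, in
\cite{GS02,GT08}.

These results leave two cases of the problem: hypersurfaces of
dimension $n\geq3$, and surfaces of genus at least two.
To our knowledge, both have remained open.
We treat both in this paper.

\subsection{Connectivity of shadows and main results}

Fix a field $\F$.
A space $X$ is \emph{$k$-acyclic} if it is nonempty and
$\tilde H_i(X;\F)=0$ for $0\leq i\leq k$.
For instance, $0$-acyclic means path-connected, and every
$k$-connected space is $k$-acyclic.

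\begin{theorem}\label{thm-convex}
For an immersion $f\colon M^n\to\R^{n+1}$ as above, the following
are equivalent.
\begin{enumerate}
\item[(i)] $f$ is convex.
\item[(ii)] Every shadow is contractible.
\item[(iii)] Every shadow is $\lfloor n/2\rfloor$-acyclic.
\end{enumerate}
If $n=2m$ and $H_m(M;\F)=0$, then they are also equivalent to the
following.
\begin{enumerate}
\item[(iv)] Every shadow is $(m-1)$-acyclic.
\end{enumerate}
\end{theorem}

No genericity or analyticity of $f$ is assumed.
For $n=2$, the last assertion is Ghomi's result (2).
The next theorem shows that half of the dimension is the correct
range.

\begin{theorem}\label{thm-sharp}
For every $n\geq3$, there is a nonconvex closed connected
hypersurface embedded in $\R^{n+1}$ whose shadows are all
$(\lceil n/2\rceil-2)$-connected.
\end{theorem}

Let $k(n)$ be the least $k$ such that $k$-acyclicity of all
shadows implies convexity in dimension $n$.
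Theorems \ref{thm-convex} and \ref{thm-sharp} and Ghomi's torus
give the following.

\begin{corollary}\label{cor-threshold}
One has $k(n)=\lfloor n/2\rfloor$ if $n$ is odd or $n=2$, and
$k(n)\in\{n/2-1,n/2\}$ if $n\geq4$ is even.
Moreover, the condition that all shadows are connected and simply
connected implies convexity for $n\leq3$, and does not imply it
for any $n\geq5$.
\end{corollary}

We do not decide between the two values for even $n\geq4$; see
Question \ref{question-even}.
For surfaces, we answer Wente's question for all the remaining
topological types.

\begin{theorem}\label{thm-genus}
For every $g\geq1$, there is a smooth closed surface of genus $g$
embedded in $\R^3$ whose shadows are all connected.
\end{theorem}

\subsection{Outline of this paper}

In Section \ref{sec-sheaf}, we assemble the cohomology of all
shadows into one complex of sheaves on $\Sp^n$ and prove
Theorem \ref{thm-convex}.
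Section \ref{sec-tubes} is devoted to tubes and to
Theorem \ref{thm-sharp}.
In Section \ref{sec-genus}, we construct a handle that preserves
connectedness of shadows and deduce Theorem \ref{thm-genus}.
Section \ref{sec-examples} gives examples on the hypotheses of
Theorem \ref{thm-convex} and describes the undecided case.

\subsection*{Notations and conventions}

\begin{itemize}
\item Immersions and submanifolds are of class $C^\infty$.
\item Homology is singular homology, and cohomology is sheaf
cohomology. The coefficient field $\F$ is omitted.
\item $V_X$ is the constant sheaf on $X$ with stalk $V$.
\item $\cH^j(\Phi)$ is the $j$-th cohomology sheaf of a complex
$\Phi$.
\item A closed embedded hypersurface is oriented by its outward
normal.
\end{itemize}

\section{The sheaf of shadows for maps to the sphere}
\label{sec-sheaf}

Until Section \ref{subsec-proof}, $M$ is a closed connected
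oriented $n$-manifold and $\nu\colon M\to\Sp^n$ is an arbitrary
continuous map.
We define $S_u$ by \eqref{eq-shadow}.

\subsection{Sheaf theory on manifolds}

We need the following standard facts on locally compact Hausdorff
spaces; see \cite[Chapters II and III]{KS90} or \cite{Ive86}.
\begin{enumerate}
\item[(S1)] For a continuous map $p\colon X\to Y$, the functor
$Rp_!$ commutes with base change.
In particular, the stalk of $R^jp_!\F_X$ at $y$ is
$H^j_c(p^{-1}(y))$.
For a locally closed subset $W\subset Y$, there is a spectral
sequence
\begin{align}\label{eq-leray}
E_2^{a,b}=H^a_c(W;R^bp_!\F_X)
\Longrightarrow H^{a+b}_c(p^{-1}(W)).
\end{align}
\item[(S2)] For a closed subset $Y\subset X$, there is an exact
sequence
\begin{align*}
\cdots\to H^j_c(X\setminus Y)\to H^j_c(X)\to H^j_c(Y)
\to H^{j+1}_c(X\setminus Y)\to\cdots.
\end{align*}
\item[(S3)] On an $n$-manifold, $H^a_c$ of every sheaf vanishes
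for $a>n$.
\item[(S4)] For an oriented $d$-manifold $X$, one has
$H_i(X)\simeq H^{d-i}_c(X)$, and $H^i(X)$ is the dual of this
vector space.
\end{enumerate}
We also use that $H^\bullet_c$ of a closed half-space of $\R^n$
is zero.

\begin{definition}
We set
\begin{align*}
U&\deq\{(x,u)\in M\times\Sp^n\mid\ip{\nu(x),u}>0\},\\
Z&\deq\{(x,u)\in M\times\Sp^n\mid\ip{\nu(x),u}\geq0\}.
\end{align*}
For $W\subset\Sp^n$, let $U_W$ and $Z_W$ be their intersections
with $M\times W$.
The \emph{closed shadow} is $Z_u\deq\{x\mid\ip{\nu(x),u}\geq0\}$.
The \emph{sheaf of shadows} is
\begin{align*}
\Phi\deq Rp_!\F_U,
\end{align*}
where $p\colon U\to\Sp^n$ is the projection.
\end{definition}

The open inclusion $U\subset M\times\Sp^n$ induces morphisms of
sheaves
\begin{align*}
\iota^j\colon\cH^j(\Phi)\to H^j(M)_{\Sp^n}.
\end{align*}
The stalk of $\iota^j$ at $u$ is the natural map
$H^j_c(S_u)\to H^j(M)$.
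Suppose that every shadow is $k$-acyclic, where $0\leq k<n$.
Then (S4) gives
\begin{align}\label{eq-high}
\cH^j(\Phi)=0\quad(j\geq n-k,\ j\neq n),
\qquad
\iota^n\colon\cH^n(\Phi)\xrightarrow{\sim}\F_{\Sp^n}.
\end{align}
Thus the hypothesis controls $\Phi$ in high degrees.
We next show that it also controls $\Phi$ in low degrees.

\subsection{Closed shadows}

A single closed shadow need not be the closure of $S_u$, and it
need not have the same cohomology as $S_u$.
We therefore compare $U$ and $Z$ over open sets of directions.

\begin{lemma}\label{lem-closed}
Suppose that every shadow is $k$-acyclic, where $0\leq k<n$.
Then $H^0(Z_u)=\F$ and $H^j(Z_u)=0$ for all $u$ and
$1\leq j\leq k$.
\end{lemma}

\begin{proof}
Let $W\subset\Sp^n$ be a small open ball.
Consider the terms $H^a_c(W;\cH^b(\Phi))$ of \eqref{eq-leray}
with $a+b\geq2n-k$.
If $b<n-k$, then $a>n$, so the term vanishes by (S3).
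If $b\geq n-k$, then by \eqref{eq-high} the only nonzero term is
$H^n_c(W;\cH^n(\Phi))=\F$.
Hence $H^{2n-j}_c(U_W)=0$ for $1\leq j\leq k$, and
$\dim H^{2n}_c(U_W)\leq1$.
Since $U_W$ is a nonempty oriented $2n$-manifold, (S4) gives
\begin{align*}
H^0(U_W)=\F,\qquad H^j(U_W)=0\quad(1\leq j\leq k).
\end{align*}

The projection $Z\to M$ is the pullback by $\nu$ of the bundle of
closed hemispheres over $\Sp^n$.
Therefore $Z$ is a topological manifold with boundary, and its
interior is $U$.
The same holds for the open subset $Z_W$ and its interior $U_W$,
so $U_W\to Z_W$ is a homotopy equivalence.
Finally, $Z\to\Sp^n$ is proper, and thus
$H^j(Z_u)=\varinjlim_{W\ni u}H^j(Z_W)$.
\end{proof}

\begin{proposition}\label{prop-low}
Suppose that every shadow is $k$-acyclic, where $0\leq k<n$.
Then $\cH^0(\Phi)=0$, the morphism $\iota^j$ is an isomorphism
for $1\leq j\leq k$, and $\iota^{k+1}$ is injective.
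\end{proposition}

\begin{proof}
We check this on stalks.
Since $M\setminus S_u=Z_{-u}$, (S2) gives the exact sequence
\begin{align*}
H^{j-1}(M)\to H^{j-1}(Z_{-u})\to H^j_c(S_u)\to H^j(M)
\to H^j(Z_{-u}).
\end{align*}
By Lemma \ref{lem-closed}, the first map is surjective for
$j\leq k+1$.
The last map is injective for $j=0$ and zero for $1\leq j\leq k$.
\end{proof}

\subsection{The inversion formula}

The fibers of $\nu$ can be recovered from $\Phi$.
The next proposition is a special case of the inversion formula
for the Fourier--Sato transformation (see \cite[\S3.7]{KS90}).
We include a direct proof.

\begin{proposition}\label{prop-inversion}
Let $y\in\Sp^n$ and $D\deq\{u\in\Sp^n\mid\ip{y,u}\geq0\}$.
Then
\begin{align*}
H^j_c(U_D)\simeq H^{j-n}(\nu^{-1}(y))\qquad\text{for all }j.
\end{align*}
\end{proposition}

\begin{proof}
The fiber of $U_D\to M$ over $x$ is
\begin{align*}
\{u\in\Sp^n\mid\ip{\nu(x),u}>0,\ \ip{y,u}\geq0\}.
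\end{align*}
Central projection identifies the open hemisphere
$\ip{\nu(x),u}>0$ with $\R^n$, and it turns the second condition
into an affine inequality.
So the fiber is $\R^n$ if $\nu(x)=y$, empty if $\nu(x)=-y$, and a
closed half-space otherwise.
By (S1), the part of $U_D$ over $M\setminus\nu^{-1}(y)$ has
vanishing $H^\bullet_c$.
Its complement in $U_D$ is the closed subset
$\nu^{-1}(y)\times\operatorname{int}D\simeq\nu^{-1}(y)\times\R^n$.
The assertion follows from (S2) and the K\"unneth formula.
\end{proof}

\begin{theorem}\label{thm-map}
Let $\nu\colon M\to\Sp^n$ be continuous.
Assume that either
\begin{enumerate}
\item[(a)] every shadow is $\lfloor n/2\rfloor$-acyclic, or
\item[(b)] $n=2m$, $H_m(M)=0$, and every shadow is
$(m-1)$-acyclic.
\end{enumerate}
Then every fiber of $\nu$ has the cohomology of a point.
In particular, it is nonempty and connected.
\end{theorem}

\begin{proof}
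If the shadows are $k$-acyclic, then $\cH^j(\Phi)$ is a constant
sheaf, possibly zero, for $j\geq n-k$ by \eqref{eq-high} and for
$j\leq k$ by Proposition \ref{prop-low}.
In case (a), these two ranges contain every $j$.
In case (b), they omit only $j=m$, and $\cH^m(\Phi)$ injects into
$H^m(M)_{\Sp^n}=0$.
Thus all the sheaves $\cH^j(\Phi)$ are constant.

Fix $y$, and let $D$ be as in Proposition \ref{prop-inversion}.
Since $D$ is a compact disk, the spectral sequence
\eqref{eq-leray} for $W=D$ is concentrated in the column $a=0$.
Therefore
\begin{align*}
H^{j-n}(\nu^{-1}(y))\simeq H^j_c(U_D)\simeq\cH^j(\Phi)_y.
\end{align*}
By \eqref{eq-high}, the right-hand side is $\F$ for $j=n$ and
zero for $j>n$.
\end{proof}

\subsection{Proof for Theorem \ref{thm-convex}}
\label{subsec-proof}

We use the following theorem of Chern and Lashof \cite{CL57}.
If an immersion of a closed connected oriented $n$-manifold into
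$\R^{n+1}$ has Gauss--Kronecker curvature $K$ satisfying
$\int_M|K|=\operatorname{vol}(\Sp^n)$, then it is convex.

\begin{proof}[Proof of Theorem \ref{thm-convex}]
Suppose that $f$ is convex and bounds the body $B$.
A line parallel to $u$ that meets the interior of $B$ crosses
$\partial B$ transversally at two points, exactly one of which
lies in $S_u$.
Any other line parallel to $u$ is tangent to $\partial B$
wherever it meets it.
Hence projection along $u$ is a diffeomorphism from $S_u$ onto an
open convex set.
This proves (i)$\Rightarrow$(ii).
Clearly (ii) implies (iii) and (iv).

Assume (iii), or assume (iv) together with $H_m(M)=0$.
By Theorem \ref{thm-map}, every fiber of the Gauss map is
nonempty and connected.
The fiber over a regular value is finite, so it is a single
point.
By Sard's theorem and the area formula,
\begin{align*}
\int_M|K|=\int_{\Sp^n}\sharp\nu^{-1}(y)\,dy
=\operatorname{vol}(\Sp^n).
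\end{align*}
Hence $f$ is convex.
\end{proof}

\begin{remark}
The following heuristic explains the number $n/2$; it is not used
in the proofs.
When $u$ moves so that a nondegenerate critical value of
$\ip{\nu,u}$ crosses zero, a cell of some dimension $i$ is
attached to $S_u$, and a cell of dimension $n-i$ is removed from
$S_{-u}$.
One of these dimensions is at most $n/2$.
An argument with such local Morse data would have to deal with
degenerate critical points and with cancellation between
simultaneous ones.
Lemma \ref{lem-closed} avoids both difficulties.
\end{remark}

\section{Proof for tubes around spheres}\label{sec-tubes}

\subsection{Shadows of tubes}

Let $N\subset\R^{n+1}$ be a closed connected submanifold of
codimension at least two.
For small $\varepsilon>0$, the map
$(p,\xi)\mapsto p+\varepsilon\xi$ embeds the unit normal bundle of
$N$ as a closed connected hypersurface, the \emph{tube} of radius
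$\varepsilon$.
Its Gauss map is $(p,\xi)\mapsto\xi$.
For $u\neq0$, we set
\begin{align*}
T(u)\deq\{p\in N\mid u\in T_pN\}.
\end{align*}
For curves in $\R^3$, the next lemma is the observation behind
the torus of \cite{Gho02}.

\begin{lemma}\label{lem-tube}
The shadow $S_u$ of the tube is homotopy equivalent to
$N\setminus T(u)$.
\end{lemma}

\begin{proof}
Let $u^\perp(p)$ be the component of $u$ normal to $N$ at $p$.
Then $S_u=\{(p,\xi)\mid\ip{\xi,u^\perp(p)}>0\}$.
Its fiber over $p$ is empty for $p\in T(u)$, and otherwise it is
the open hemisphere centered at $u^\perp(p)/|u^\perp(p)|$.
Contract each hemisphere to its center along great circles.
\end{proof}

\subsection{Proof for Theorem \ref{thm-sharp}}

We need to control $T(u)$ for every direction, including the
nongeneric ones.

\begin{proposition}\label{prop-finite}
For every $m\geq2$, there is an embedding of $\Sp^m$ into
$\R^{2m}$ such that $T(u)$ is finite for every $u\neq0$.
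\end{proposition}

\begin{proof}
We use the dimension theory of semialgebraic sets
\cite[\S2.8]{BCR98}.
Let $\mathcal P$ be the vector space of polynomial maps
$P\colon\R^{m+1}\to\R^{m-1}$ of degree at most $4m-1$.
Each $P$ gives an embedding $p\mapsto(p,P(p))$ of $\Sp^m$.
A nonzero vector $(0,b)$ is tangent to it nowhere.
For $a\in\Sp^m$ and $b\in\R^{m-1}$, we have
\begin{align*}
T(a,b)=\{p\in\Sp^m\mid\ip{a,p}=0,\ \partial_aP(p)=b\}.
\end{align*}
If this semialgebraic set is infinite, then its image under some
coordinate function $x_i$ contains an interval.
In that case there are distinct nonzero rational numbers
$c_1,\dots,c_{2m}$ and points $p_1,\dots,p_{2m}\in\Sp^m$ such
that
\begin{align}
\ip{a,p_j}=0,\qquad x_i(p_j)&=c_j,\label{eq-points}\\
\partial_aP(p_j)&=b\label{eq-values}
\end{align}
for $j=1,\dots,2m$.

Fix $i$ and $c_1,\dots,c_{2m}$.
For a given $a$, the solutions $p_j\in\Sp^m$ of
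\eqref{eq-points} form a set of dimension at most $m-2$.
Indeed, the two linear equations are either independent or, since
$c_j\neq0$, inconsistent.
So the tuples $(a,b,p_1,\dots,p_{2m})$ satisfying
\eqref{eq-points} form a semialgebraic set of dimension at most
\begin{align*}
m+(m-1)+2m(m-2)=2m(m-1)-1.
\end{align*}
The points $p_j$ of such a tuple are distinct.
The polynomial
\begin{align*}
\ip{a,x-p_j}\prod_{l\neq j}|x-p_l|^2
\end{align*}
has degree $4m-1$, and its derivative along $a$ is nonzero at
$p_j$ and zero at every other $p_l$.
Hence \eqref{eq-values} imposes $2m(m-1)$ independent affine
conditions on $P$.
It follows that the maps $P$ for which \eqref{eq-points} and
\eqref{eq-values} have a solution form a semialgebraic set of
dimension less than $\dim\mathcal P$.

There are countably many choices of $i$ and $c_1,\dots,c_{2m}$.
Therefore almost every $P$ has the required property.
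\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Let $m\deq\lceil n/2\rceil\geq2$, so that $2m\leq n+1$.
Take the sphere $N\subset\R^{2m}\subset\R^{n+1}$ of
Proposition \ref{prop-finite}.
Its codimension is at least two, and every $T(u)$ is finite.
By Lemma \ref{lem-tube}, every shadow of a tube around $N$ is
homotopy equivalent to $\Sp^m$, to a point, or to a wedge of
copies of $\Sp^{m-1}$.
All of these are $(m-2)$-connected.
The region bounded by the tube is homotopy equivalent to $\Sp^m$,
so it is not convex.
\end{proof}

\section{Proof for surfaces of higher genus}\label{sec-genus}

The genus of a tight surface can be raised by inserting a handle
of nonpositive curvature between two parallel planar pieces.
This classical construction is described in \cite{BK97}.
It does not preserve connectedness of shadows: for $u$ parallel
to the two planes, half of the handle is a component of $S_u$.
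We attach the handle at two saddle points instead.
The Gauss map then acquires four branch values, and we arrange
that every open hemisphere contains one of them.

\subsection{Attaching a handle}

\begin{lemma}\label{lem-slit}
Let $X$ be a connected oriented surface without boundary.
Let $Y$ be a finite disjoint union of closed subsets of $X$, each
homeomorphic to $[0,1]$ or $[0,1)$.
Then $X\setminus Y$ is nonempty and connected.
\end{lemma}

\begin{proof}
Since $H^1_c(Y)=H^2_c(Y)=0$, (S2) gives
$H^2_c(X\setminus Y)\simeq H^2_c(X)=\F$.
Now apply (S4).
\end{proof}

\begin{condition}\label{cond-segment}
$\Sigma\subset\R^3$ is a closed connected embedded surface, and
$p_0,p_1\in\Sigma$ are points such that
\begin{enumerate}
\item the Gauss curvature is negative at $p_0$ and at $p_1$,
\item $\nu(p_1)=-\nu(p_0)$ and $\ip{p_1-p_0,\nu(p_0)}>0$,
\item the open segment between $p_0$ and $p_1$ is disjoint from
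$\Sigma$.
\end{enumerate}
\end{condition}

\begin{proposition}\label{prop-handle}
Assume Condition \ref{cond-segment}, and suppose that all shadows
of $\Sigma$ are connected.
Let $O$ be a neighborhood of the segment $[p_0,p_1]$.
Then there is a closed connected embedded surface $\Sigma'$ which
agrees with $\Sigma$ outside $O$, whose genus is larger by one,
and whose shadows are all connected.
\end{proposition}

\begin{proof}
Let $\Sp^*$ be the sphere of rays in $(\R^3)^*$.
We regard the Gauss map as the map $G$ to $\Sp^*$ given by the
outward conormal.
Then
\begin{align*}
S_u=G^{-1}(H_u),\qquad H_u\deq\{[\lambda]\mid\lambda(u)>0\},
\end{align*}
so the family of shadows is affinely invariant.

Choose affine coordinates $(w,z)\in\R^2\times\R$ in which
$p_0=(0,0)$, $p_1=(0,1)$, and the tangent planes at these points
are horizontal.
Choose $0<\delta<1/4$, and then a small closed disk
$D\subset\R^2$ centered at $0$, with the following properties.
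The cylinder $C\deq D\times[-\delta,1+\delta]$ lies in $O$, and
$\Sigma\cap C$ consists of two graphs
\begin{align*}
z=q_0(w),\qquad z=1-q_1(w).
\end{align*}
Moreover, $|q_i|<\delta/2$ and $\det\Hess q_i<0$ on $D$, and
$dq_i\colon D\to(\R^2)^*$ is an embedding.
The region between the two graphs lies outside $\Sigma$.

The quadratic part $Q_i$ of $q_i$ at $0$ is indefinite.
Hence there is a real linear isomorphism
$\zeta_i\colon\R^2\to\C$ such that $Q_i=\re(\zeta_i^2)$.
We set $\eta_i\deq\im\zeta_i$.
We may compose $\zeta_1$ with a hyperbolic rotation, which
preserves $\re(\zeta_1^2)$.
So we may assume that
\begin{align}\label{eq-independent}
\eta_0\text{ and }\eta_1\text{ are linearly independent.}
\end{align}

\medskip
\noindent\emph{Step 1: the two ends.}
We omit the index $i$ in this step.
Let $\beta\colon[0,\infty)\to[0,1]$ be smooth, zero on $[0,1]$,
and one on $[2,\infty)$.
Since $q-Q=O(|w|^3)$, the function
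\begin{align*}
\tilde q\deq Q+\beta(|\zeta|/r)(q-Q)
\end{align*}
tends to $q$ in $C^2$ as $r\to0$.
Fix $r>0$ so small that $\{|\zeta|\leq2r\}$ lies in the interior
of $D$, and that $|\tilde q|<\delta/2$ and $\det\Hess\tilde q<0$
on $D$.
Let $\chi$ be a smooth function on $D$ which is one on
$\{|\zeta|\leq r\}$ and zero near $\partial D$.
For small $t>0$, we define
\begin{align*}
F\deq\beta(|\zeta|/t^2)\,\tilde q-2t^2\chi\log|\zeta|
\qquad\text{on }D\setminus\{0\}.
\end{align*}
Then $F=q$ near $\partial D$, and $F=-2t^2\log|\zeta|$ for
$|\zeta|\leq t^2$.
For small $t$, we also have $|F|<\delta$ on
$\{|\zeta|\geq t^2\}$.

We claim that, for small $t$, the map $dF$ is a local
diffeomorphism away from the circle $|\zeta|=t$.
There are three regions.
\begin{itemize}
\item On $\{|\zeta|\geq r\}$, the function $F$ tends to
$\tilde q$ in $C^2$ as $t\to0$.
\item On $\{0<|\zeta|\leq2t^2\}$, the Hessian of
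$\beta(|\zeta|/t^2)\re(\zeta^2)$ is bounded independently of $t$.
In the coordinate $\zeta$, the Hessian of the logarithmic term
has eigenvalues $\pm2t^2/|\zeta|^2$, whose absolute value is at
least $1/(2t^2)$.
\item On $\{2t^2\leq|\zeta|\leq r\}$, we have
\begin{align}\label{eq-joukowski}
dF=\re(J(\zeta)\,d\zeta),\qquad J(\zeta)\deq2(\zeta-t^2/\zeta).
\end{align}
The Joukowski map $J$ sends the circle $|\zeta|=t$ onto the
segment $\sqrt{-1}\,[-4t,4t]$.
It maps each of $\{0<|\zeta|<t\}$ and $\{|\zeta|>t\}$
biholomorphically onto the complement of that segment in $\C$.
\end{itemize}
This proves the claim.
We use the same $t$ for both ends.

\medskip
\noindent\emph{Step 2: the middle part.}
Fix a smooth nondecreasing function $\psi$ on $[0,2/3)$ which is
zero on $[0,1/3]$ and equals $(2/3-z)^{-1}$ near $2/3$.
We define a smooth function on $[0,1]$ by
\begin{align*}
a(z)\deq
\begin{cases}
\exp\bigl(-z/(2t^2)-\psi(z)\bigr)&(z<2/3),\\
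0&(z\geq2/3).
\end{cases}
\end{align*}
On $[0,2/3)$ we have $a''/a\geq1/(4t^4)+(\psi')^2-\psi''$, and
$(\psi')^2-\psi''$ is bounded below.
Hence $a''>0$ on $[0,2/3)$ for small $t$.
We may also assume that $a(1/4)<t^2$.

Let $E_i\deq\{|\zeta_i|\leq1\}$, and let $h_i(\theta)$ be the
support function of this ellipse in the direction
$e(\theta)\deq(\cos\theta,\sin\theta)$.
The Minkowski sum $a(z)E_0+a(1-z)E_1$ has support function
\begin{align*}
h(\theta,z)=a(z)h_0(\theta)+a(1-z)h_1(\theta),
\end{align*}
and we have $h+h_{\theta\theta}>0$ and $h_{zz}>0$.
By the first inequality, the boundaries of these convex sets,
placed at the heights $z\in[1/4,3/4]$, form a smooth embedded
annulus, parametrized by $(\theta,z)\mapsto(he+h_\theta e',z)$.
Its outward conormal is
\begin{align*}
\ip{e(\theta),dw}-h_z(\theta,z)\,dz.
\end{align*}
By the second inequality, its Gauss map is a local
diffeomorphism.
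For small $t$, the annulus lies in the interior of $C$.

We obtain $\Sigma'$ from $\Sigma$ by replacing $\Sigma\cap C$
with the union of this annulus and the graphs
\begin{align*}
z=F_0(w)\quad(|\zeta_0|\geq a(1/4)),\qquad
z=1-F_1(w)\quad(|\zeta_1|\geq a(1/4)).
\end{align*}
For $1/4\leq z\leq1/3$, the annulus is given by
$|\zeta_0|=\exp(-z/(2t^2))$, that is, by $z=F_0(w)$.
The situation at the other end is symmetric.
So the three pieces fit together smoothly, with compatible
outward conormals.
They lie in $z\leq1/4$, $1/4\leq z\leq3/4$ and $z\geq3/4$, and
they meet only along their boundary circles.
Thus $\Sigma'$ is a closed connected embedded surface.
Two disks have been replaced by an annulus, so the genus has
increased by one.

\medskip
\noindent\emph{Step 3: the Gauss map $G'$ of $\Sigma'$.}
Let $c_i\subset\Sigma'$ be the circle $|\zeta_i|=t$ on the $i$-th
graph.
The outward conormals of the graphs are $dz-dF_0$ and $-dz-dF_1$.
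Hence $G'$ is a local diffeomorphism outside $c_0\cup c_1$, and it
maps $c_0$ and $c_1$ onto the disjoint geodesic arcs
\begin{align*}
\sigma_0\deq\{[dz+s\,d\eta_0]\mid|s|\leq4t\},\qquad
\sigma_1\deq\{[-dz+s\,d\eta_1]\mid|s|\leq4t\}.
\end{align*}

Cut $\Sigma'$ along $c_0\cup c_1$.
We get a compact annulus $A$, which contains the middle part, and
a compact surface $B$.
In each of them, identify those points of each boundary circle
that have the same image under $G'$.
Call the quotients $\hat A$ and $\hat B$.
After this identification, $J$ maps each of the annuli
$\{t/2\leq|\zeta|\leq t\}$ and $\{t\leq|\zeta|\leq2t\}$
homeomorphically onto a filled ellipse containing
$\sqrt{-1}\,[-4t,4t]$ in its interior.
By \eqref{eq-joukowski}, $\hat A$ and $\hat B$ are closed
surfaces, and the maps induced by $G'$ are local homeomorphisms
along the identified circles as well.

In particular, $\hat A\to\Sp^*$ is a local homeomorphism from a
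closed connected surface.
It is a covering of the $2$-sphere, and hence a homeomorphism.

Let $\hat D_i\subset\hat B$ be the image of the part
$\{w\in D\mid|\zeta_i|\geq t\}$ of the $i$-th graph.
The map $dF_i\colon\hat D_i\to(\R^2)^*$ is a local homeomorphism
in the interior, and it agrees with the embedding $dq_i$ near
$\partial D$.
Glue to $\hat D_i$ the closure of the complement of $dq_i(D)$ in
the sphere $(\R^2)^*\cup\{\infty\}$, and extend $dF_i$ by the
identity.
The result is again a connected covering of a $2$-sphere.
Therefore $dF_i$ is a homeomorphism from $\hat D_i$ onto
$dq_i(D)$.
The maps $(dq_i)^{-1}\circ dF_i$, extended by the identity
outside $C$, give a homeomorphism $\hat B\to\Sigma$ which
commutes with the Gauss maps.
It sends the image of $c_i$ to an arc $\alpha_i\subset\Sigma$,
and $G$ maps $\alpha_i$ homeomorphically onto $\sigma_i$.

\medskip
\noindent\emph{Step 4: the shadows $S'_u$ of $\Sigma'$.}
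By Step 3, $S'_u\setminus(c_0\cup c_1)$ is the disjoint union of
two sets
\begin{align*}
A_u\simeq H_u\setminus(\sigma_0\cup\sigma_1),\qquad
B_u\simeq S_u\setminus(\alpha_0\cup\alpha_1),
\end{align*}
lying in $A$ and $B$, respectively.
The set $\sigma_i\cap H_u$ is defined by a strict affine
inequality in $s$.
So it is empty, the whole arc, or a half-open arc.
The same holds for $\alpha_i\cap S_u$.
The shadow $S_u$ is connected by assumption, and it is nonempty
because $\Sigma$ is embedded.
By Lemma \ref{lem-slit}, both $A_u$ and $B_u$ are connected.

If $H_u$ met neither $\sigma_0$ nor $\sigma_1$, then we would have
\begin{align*}
dz(u)+4t\,|d\eta_0(u)|\leq0,\qquad -dz(u)+4t\,|d\eta_1(u)|\leq0.
\end{align*}
These inequalities force $d\eta_0(u)=d\eta_1(u)=dz(u)=0$, and so
$u=0$ by \eqref{eq-independent}.
Therefore $S'_u$ contains a point of $c_0\cup c_1$.
Since $S'_u$ is open, every such point lies in the closures of
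both $A_u$ and $B_u$.
Hence $S'_u$ is connected.
\end{proof}

\subsection{Proof for Theorem \ref{thm-genus}}

We start from a tube around a skew loop, as in \cite{Gho02}.
Ghomi and Solomon \cite{GS02} showed that skew loops exist on
cylinders over ovals without central symmetry.
Here is an explicit one.

\begin{example}\label{ex-skew}
Define $\gamma\colon\R/2\pi\mathbb Z\to\R^3$, up to translation,
by
\begin{align*}
\gamma'(\theta)=\bigl(1+\tfrac12\cos3\theta\bigr)
\bigl(-\sin\theta,\ \cos\theta,\ 1-4\cos3\theta\bigr).
\end{align*}
Each component has integral zero, so $\gamma$ is closed.
It is embedded, because its projection to the first two
coordinates is a strictly convex curve.
Parallel tangents could occur only at $\theta$ and $\theta+\pi$.
This would require $1-4\cos3\theta=-(1+4\cos3\theta)$, which is
impossible.
By Lemma \ref{lem-tube}, every shadow of a tube around $\gamma$
is homotopy equivalent to a circle or to a point.
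\end{example}

\begin{proof}[Proof of Theorem \ref{thm-genus}]
Let $\Omega$ be the set of pairs $(s_0,s_1)$ of distinct
parameters for which there is a unit vector $\xi$, orthogonal to
$\gamma'(s_0)$ and $\gamma'(s_1)$, such that
\begin{align}\label{eq-omega}
\ip{\xi,\gamma(s_1)-\gamma(s_0)}>0,\qquad
\ip{\xi,\gamma''(s_0)}>0>\ip{\xi,\gamma''(s_1)}.
\end{align}
The set $\Omega$ is open, because the two tangent vectors are
independent.
It is nonempty: choose $\xi$ so that $\ip{\xi,\gamma}$ is a Morse
function, and let $s_0$ and $s_1$ be its minimum and maximum
points.

The vectors $\gamma'(s_0)$, $\gamma'(s_1)$ and
$\gamma(s_1)-\gamma(s_0)$ are independent on $\Omega$.
Hence
\begin{align*}
\Omega\times(0,1)\to\R^3;\qquad
(s_0,s_1,\lambda)\mapsto(1-\lambda)\gamma(s_0)+\lambda\gamma(s_1)
\end{align*}
is a local diffeomorphism.
The preimage of a finite union of smooth curves is contained in a
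countable union of smooth arcs, so its projection to $\Omega$ has
measure zero.
We can therefore choose $g-1$ pairs in $\Omega$ successively so
that the corresponding closed chords are pairwise disjoint and
meet $\gamma$ only at their endpoints.

Let $\Sigma$ be the tube of radius $\varepsilon$ around $\gamma$.
For each chosen pair, we set
\begin{align*}
p_0\deq\gamma(s_0)+\varepsilon\xi,\qquad
p_1\deq\gamma(s_1)-\varepsilon\xi.
\end{align*}
We verify Condition \ref{cond-segment} for small $\varepsilon$.
At a point of the tube with normal $\nu$, the Gauss curvature is
$-\kappa/(\varepsilon(1-\varepsilon\kappa))$, where $\kappa$ is
the component along $\nu$ of the curvature vector of $\gamma$.
Since $\nu(p_0)=\xi$ and $\nu(p_1)=-\xi$, parts (1) and (2)
follow from \eqref{eq-omega}.

For (3), fix $R>0$ so small that the open balls of radius $R$
centered at $\gamma(s_0)+R\xi$ and $\gamma(s_1)-R\xi$ are disjoint
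from $\gamma$.
The concentric open balls of radius $R-\varepsilon$ are disjoint
from $\Sigma$ and tangent to it at $p_0$ and $p_1$.
By the first inequality of \eqref{eq-omega}, they contain an
initial and a final part of the open segment from $p_0$ to $p_1$,
whose lengths are bounded below as $\varepsilon\to0$.
The rest of the segment converges to a compact subset of the open
chord, which has positive distance from $\gamma$.
This proves (3).

For small $\varepsilon$, the $g-1$ segments are pairwise
disjoint.
All shadows of $\Sigma$ are connected by Example \ref{ex-skew}.
Applying Proposition \ref{prop-handle} successively in disjoint
neighborhoods of the segments, we obtain the required surface of
genus $g$.
\end{proof}

\section{More examples}\label{sec-examples}

\subsection{The hypotheses of Theorem \ref{thm-convex}}

Ghomi's result (1) does not assume that shadows are connected.
In higher dimension this assumption cannot be dropped.

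\begin{example}
Let $n\geq3$, and consider a tube around the round sphere
$\Sp^{n-1}\subset\R^n\subset\R^{n+1}$.
The set $T(u)$ is either empty or an equator.
By Lemma \ref{lem-tube}, every component of every shadow is
$(n-2)$-connected, and in particular simply connected.
The tube is not convex.
\end{example}

It is also not enough to assume the hypothesis for almost all
directions.

\begin{example}
Let $n\geq4$ and $\F=\mathbb Q$.
Consider a tube around an embedded projective plane
$\R P^2\subset\R^4\subset\R^{n+1}$.
For $u\notin\R^4$, the shadow $S_u$ is homotopy equivalent to
$\R P^2$, so its reduced homology vanishes in all degrees.
Again the tube is not convex.
\end{example}

\subsection{The remaining case in even dimension}

The following question is all that is needed to determine $k(n)$
for every $n$.

\begin{question}\label{question-even}
Let $m\geq2$.
Is there a nonconvex immersion $M^{2m}\to\R^{2m+1}$ whose shadows
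are all $(m-1)$-acyclic?
\end{question}

The results of Section \ref{sec-sheaf} restrict the topology of
any such example.

\begin{proposition}
If $M$ is as in Question \ref{question-even}, then $M$ is
$(m-1)$-acyclic, $H_m(M)\neq0$, and $H_m(S_u)\to H_m(M)$ is
injective for every $u$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-low}, $\cH^0(\Phi)=0$ and
$\cH^j(\Phi)\simeq H^j(M)_{\Sp^n}$ for $1\leq j\leq m-1$.
For these $j$ and a closed hemisphere $D$, the spectral sequence
\eqref{eq-leray} gives $H^j(M)\simeq H^j_c(U_D)$.
This group vanishes by Proposition \ref{prop-inversion}, since
$j<n$.
The second assertion follows from Theorem \ref{thm-convex}.
The third one is the injectivity of $\iota^m$, combined with (S4).
\end{proof}

\end{document}
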